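\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\spann}{span}
\newcommand{\tm}{\times}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sF}{{\mathscr F}}
\renewcommand{\d}{\,{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\iprod}[1]{\langle\!\langle#1\rangle\!\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Fold and crossing curve bifurcations in periodic\\ integrodifference equations: A short proof}
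\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
An integrodifference equation (IDE for short) is a recursion in a function space whose right-hand side is a nonlinear integral operator. In ecology it describes a population that alternately grows and spreads over a habitat, and seasonal effects make it periodic in time. One then wants to know how its periodic solutions branch when a parameter is varied.

For a simple Floquet multiplier $1$, Aarset and P\"otzsche \cite{AP} answer this question with two main theorems: a criterion for \emph{fold bifurcations} \cite[Thm.~4.2]{AP} and one for \emph{crossing curve bifurcations} \cite[Thm.~4.4]{AP}. The latter is the deeper result. It presupposes no known branch, and for right-hand sides of class $C^m$, $m\geq 2$, it produces two branches of class $C^{m-1}$.

This note proves both theorems at full strength, including the case $m=2$ and the smoothness of the branches. No bifurcation theorem and no form of the Morse lemma is used. The argument has two steps:
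\begin{itemize}
\item We add a forcing term of fixed shape and unknown size $b$ to the IDE, and prescribe the amplitude $s$ of the solution. One application of the implicit function theorem gives a real function $b(s,\alpha)$. Its zeros are the periodic solutions, and its Taylor coefficients are the bifurcation indicators. This settles the fold.

\item At a crossing, $b$ looks like $xy$ to second order. In each of the sectors $\abs{y}\leq\abs{x}$ and $\abs{x}\leq\abs{y}$ its zeros form a graph, by monotonicity. The usual formula for the slope of an implicit function, with a factor $x$ cancelled, shows that these graphs are of class $C^{m-1}$.
\end{itemize}

\subsection{Earlier proofs}
The proof in \cite{AP} first develops a Fredholm theory for cyclic operators in dual systems. It then quotes an abstract fold theorem \cite{Ki} and the crossing curve theorem of Liu, Shi and Wang \cite{LSW}. That theorem rests on a Lyapunov--Schmidt reduction and on a statement about saddles in the plane \cite[Lemma~2.5]{LSW}, which is obtained from the Morse lemma and invariant manifold theory (see also the account in \cite[Sect.~3]{PXZ}).

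The delicate point is smoothness. The classical route through the Morse lemma \cite{Ni} gives curves of class $C^{m-2}$, and hence no tangents when $m=2$. The missing derivative can also be recovered from the sharp Morse lemma of Kuiper \cite{Ku,Os}. A further route is to blow up the singular point \cite{Sz,BMS,Ra}; in \cite[Chap.~2]{Ra} this is followed by a separate regularity analysis at the origin.

Our devices are classical. Bordering a singular operator goes back to E.~Schmidt and is standard in numerical bifurcation theory \cite{Ke,CST}. The substitution $y=xw$ is a chart of the blow-up, and dividing by a small variable is the idea of \cite{CR}. Reading off stability from the reduced function follows \cite[Chap.~I]{GS}. Our contribution is the short argument assembled from them. Since two sectors cover the plane, the existence proof also excludes further solutions, and the regularity question reduces to the single formula \eqref{slope}. On the linear side, no description of ranges and no choice of complements is required.

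\subsection{Contents}
Sect.~\ref{sec2} fixes the class of IDEs and checks their smoothness. Sect.~\ref{sec3} contains the reduction and the two theorems. There we also deduce the transcritical and pitchfork cases and the exchange of stability, none of which is needed for the theorems themselves. The planar lemma is proved in App.~\ref{appA}.

\subsection{Notation}
We write $B_r(x)$ for open balls, $N(T)$ and $R(T)$ for the kernel and range of an operator $T$, and $I$ for the identity. Products carry the maximum norm, and $D_i$ is the derivative with respect to the $i$-th argument.

Apart from calculus and the theorems of Fubini and Arzel\`a--Ascoli, the two theorems rely only on the following facts about Banach spaces (see \cite{Ze}):
\begin{itemize}
\item \emph{Riesz' theorem}: If $K$ is a compact linear operator and $K-I$ is injective, then $K-I$ has a bounded inverse.
\item \emph{Implicit function theorem}: If a $C^k$-map $H$, $k\geq 1$, vanishes at $(v_0,p_0)$ and $D_1H(v_0,p_0)$ has a bounded inverse, then the zeros of $H$ near $(v_0,p_0)$ form the graph of a $C^k$-function $p\mapsto v(p)$.
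\end{itemize}

\section{Periodic integrodifference equations}\label{sec2}
The setting is that of \cite{AP}. Let $\Omega$ be a compact metric space with a finite measure $\mu$ such that Borel sets are measurable and nonempty open sets have positive measure. The space $C_d$ of continuous functions $\Omega\to\R^d$ carries the maximum norm, and
$$
\iprod{u,v}:=\int_\Omega\langle u(x),v(x)\rangle\d\mu(x)
$$
is a continuous inner product on it. For parameters $\alpha$ in an open set $A\subseteq\R$ we study
\begin{equation}\tag{$\Delta_\alpha$}\label{deq}
\boxed{u_{t+1}=\sF_t(u_t,\alpha),}
\end{equation}
where
\begin{equation}\label{rhs}
\sF_t(u,\alpha)(x):=G_t\Bigl(x,\int_\Omega f_t(x,y,u(y),\alpha)\d\mu(y),\alpha\Bigr).
\end{equation}
The functions $f_t,G_t$ are $\theta_0$-periodic in $t\in\Z$. With some $m\geq 2$ and open sets $U_t^1\subseteq\R^d$, $U_t^2\subseteq\R^p$ they satisfy the \textbf{standing assumptions}:
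\begin{itemize}
\item[$(H_1)$] $f_t:\Omega\tm\Omega\tm U_t^1\tm A\to\R^p$ and its derivatives of order $\leq m$ in the last two arguments exist and are continuous.
\item[$(H_2)$] The same holds for $G_t:\Omega\tm U_t^2\tm A\to\R^d$.
\end{itemize}

\begin{lemma}[properties of $\sF_t$]\label{lemF}
The pairs $(u,\alpha)$ for which \eqref{rhs} is defined form an open subset of $C_d\tm\R$, on which $\sF_t$ is of class $C^m$. Each $T=D_1\sF_t(u,\alpha)$ is compact, and there is a compact operator $T'$ on $C_d$ with $\iprod{w,Tv}=\iprod{T'w,v}$ for all $v,w\in C_d$.
\end{lemma}
\begin{proof}
Let $M$ be a compact metric space and $V\subseteq\R^n$ open. Let $h:M\tm V\to\R^l$ be continuous together with $D_2h,\ldots,D_2^mh$, and put $N_h(v):=h(\cdot,v(\cdot))$ on the open set $C(M,V)$. Both $h$ and $D_2h$ are uniformly continuous on a compact neighborhood of the graph of $v$. So $N_h$ is continuous, and by the mean value inequality it has the derivative $w\mapsto N_{D_2h}(v)w$. By induction, $N_h$ is of class $C^m$.

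Now $\sF_t$ is composed of $N_{f_t}$ (with $M=\Omega^2$), $N_{G_t}$ (with $M=\Omega$) and bounded linear maps, which proves the first claim. By the chain rule, $T$ is an integral operator with a continuous matrix kernel $k(x,y)$. Fubini's theorem shows that the kernel $k(y,x)^T$ yields $T'$. Both operators are compact by the Arzel\`a--Ascoli theorem.
\end{proof}

The chain rule also makes the derivatives in the theorems below explicit. Put
$$
[J_{ij}v^1\cdots v^i](x):=\int_\Omega D_3^iD_4^jf_t(x,y,u(y),\alpha)v^1(y)\cdots v^i(y)\d\mu(y)
$$
and evaluate the derivatives of $G_t$ at $(x,J_{00}(x),\alpha)$. Then at $(u,\alpha)$ one has
\begin{align*}
D_1\sF_tv&=D_2G_t\,J_{10}v,\qquad\qquad D_2\sF_t=D_2G_t\,J_{01}+D_3G_t,\\
D_1^2\sF_tv\bar v&=D_2^2G_t(J_{10}v)(J_{10}\bar v)+D_2G_t\,J_{20}v\bar v,\\
D_1D_2\sF_tv&=D_2^2G_t(J_{10}v)J_{01}+D_2D_3G_t\,J_{10}v+D_2G_t\,J_{11}v,\\
D_1^3\sF_tv^3&=D_2^3G_t(J_{10}v)^3+3D_2^2G_t(J_{10}v)(J_{20}v^2)+D_2G_t\,J_{30}v^3\quad(m\geq 3).
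\end{align*}

Fix a multiple $\theta$ of $\theta_0$. Let $X$ be the Banach space of $\theta$-periodic sequences in $C_d$, equipped with the maximum norm and the inner product $\iprod{u,v}_\theta:=\sum_{t=0}^{\theta-1}\iprod{u_t,v_t}$. As in \cite{AP}, we regard $\theta$-periodic solutions of \eqref{deq} as zeros of the $X$-valued $C^m$-map $E$ given by
$$
E(u,\alpha)_{t+1}:=\sF_t(u_t,\alpha)-u_{t+1}.
$$
Its zero set in $X\tm A$ is denoted by $\Sigma$.

\section{Bifurcations in periodic integrodifference equations}\label{sec3}
Throughout this section we impose two \textbf{bifurcation conditions}:
\begin{itemize}
\item[$(B_1)$] $\phi^\ast$ is a $\theta$-periodic solution of $(\Delta_{\alpha^\ast})$; its minimal period may be smaller.
\item[$(B_2)$] With $T_t:=D_1\sF_t(\phi_t^\ast,\alpha^\ast)$, the period operator $\Xi:=T_{\theta-1}\cdots T_0$ satisfies $N(\Xi-I)=\spann\set{\xi_0^\ast}$ for some $\xi_0^\ast\neq 0$.
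\end{itemize}
One says that $\phi^\ast$ \emph{bifurcates} at $\alpha^\ast$ if there are parameters $\alpha_n\to\alpha^\ast$ and $\theta$-periodic solutions $\phi_n^1\neq\phi_n^2$ of $(\Delta_{\alpha_n})$, both tending to $\phi^\ast$.

Write $E_{ij}:=D_1^iD_2^jE(\phi^\ast,\alpha^\ast)$ and $L:=E_{10}$. The operators
$$
(Lv)_{t+1}=T_tv_t-v_{t+1},\qquad (L'w)_t:=T_t'w_{t+1}-w_t
$$
are compact perturbations of $-I$, and a shift of the summation index gives $\iprod{w,Lv}_\theta=\iprod{L'w,v}_\theta$. By $(B_2)$, the kernel of $L$ is spanned by the solution $\xi^\ast\in X$ of $v_{t+1}=T_tv_t$ that starts in $\xi_0^\ast$.

The kernel of $L'$ is nontrivial too. Otherwise Riesz' theorem would give $\xi^\ast=L'w$ for some $w$, and then $\iprod{\xi^\ast,\xi^\ast}_\theta=\iprod{w,L\xi^\ast}_\theta=0$. Let $\eta^\ast$ be any nonzero element of $N(L')$, that is, a nonzero $\theta$-periodic solution of the dual variational equation $w_t=T_t'w_{t+1}$. The functional $z':=\iprod{\eta^\ast,\cdot}_\theta$ vanishes on $R(L)$. For $1\leq i+j\leq m$, $(i,j)\neq(1,0)$, the \emph{bifurcation indicators} of \cite{AP} are
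$$
g_{ij}:=\sum_{t=0}^{\theta-1}\iprod{\eta_{t+1}^\ast,D_1^iD_2^j\sF_t(\phi_t^\ast,\alpha^\ast)(\xi_t^\ast)^i}=z'\bigl(E_{ij}(\xi^\ast)^i\bigr).
$$

Finally, choose $e,\zeta\in X$ with $z'(e)=1=\iprod{\zeta,\xi^\ast}_\theta$; suitable multiples of $\eta^\ast$ and $\xi^\ast$ will do. For all $v,w\in X$ and $r\in\R$ we then have
\begin{equation}\label{rule}
Lv+w=re\ \Rightarrow\ r=z'(w),\qquad\qquad Lv=0\ \Rightarrow\ v=\iprod{\zeta,v}_\theta\,\xi^\ast.
\end{equation}

\begin{prop}[reduction]\label{red}
Near $(0,\alpha^\ast)$ there are $C^m$-functions $\chi(s,\alpha)\in X$ and $b(s,\alpha)\in\R$ with $\chi(0,\alpha^\ast)=\phi^\ast$, $b(0,\alpha^\ast)=0$ and
\begin{equation}\label{forced}
E(\chi(s,\alpha),\alpha)=b(s,\alpha)e,\qquad\iprod{\zeta,\chi(s,\alpha)-\phi^\ast}_\theta=s,
\end{equation}
such that the following holds:
\begin{itemize}
\item[(a)] Near $(\phi^\ast,\alpha^\ast)$, the set $\Sigma$ consists of the pairs $(\chi(s,\alpha),\alpha)$ with $b(s,\alpha)=0$.
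\item[(b)] At $(0,\alpha^\ast)$ one has $\pa_s\chi=\xi^\ast$, $\pa_sb=0$, $\pa_\alpha b=g_{01}$ and $\pa_s^2b=g_{20}$.
\item[(c)] If $E_{01}=0$, then also $\pa_\alpha\chi=0$, $\pa_s\pa_\alpha b=g_{11}$ and $\pa_\alpha^2b=g_{02}$ at this point.
\end{itemize}
\end{prop}
\begin{proof}
Regard \eqref{forced} as an equation for $(\chi,b)\in X\tm\R$. Its linearization
$$
(v,r)\mapsto\bigl(Lv-re,\iprod{\zeta,v}_\theta\bigr)
$$
is a compact perturbation of $-I$ and is injective by \eqref{rule}. Hence it is invertible, and the implicit function theorem provides $\chi$ and $b$.

(a) If $(\phi,\alpha)\in\Sigma$ is close to $(\phi^\ast,\alpha^\ast)$, then $(\phi,0)$ solves \eqref{forced} with the small number $s:=\iprod{\zeta,\phi-\phi^\ast}_\theta$. Local uniqueness gives $\phi=\chi(s,\alpha)$ and $b(s,\alpha)=0$. The converse is clear from \eqref{forced}.

(b) Differentiating \eqref{forced} at $(0,\alpha^\ast)$ gives $L\pa_s\chi=(\pa_sb)e$ and $\iprod{\zeta,\pa_s\chi}_\theta=1$. By \eqref{rule}, $\pa_sb=0$ and $\pa_s\chi=\xi^\ast$. Apply \eqref{rule} in the same way to
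\begin{equation}\label{diff}
L\pa_\alpha\chi+E_{01}=(\pa_\alpha b)e,\qquad L\pa_s^2\chi+E_{20}(\xi^\ast)^2=(\pa_s^2b)e.
\end{equation}

(c) Now \eqref{diff}, \eqref{rule} and $\iprod{\zeta,\pa_\alpha\chi}_\theta=0$ give $\pa_\alpha\chi=0$. The remaining second derivatives of \eqref{forced} therefore read
$$
L\pa_s\pa_\alpha\chi+E_{11}\xi^\ast=(\pa_s\pa_\alpha b)e,\qquad L\pa_\alpha^2\chi+E_{02}=(\pa_\alpha^2b)e,
$$
and \eqref{rule} applies once more.
\end{proof}

\begin{remark}[choice of neighborhoods]\label{remball}
Let $c$ be a $C^1$-curve in a Banach space with $c(0)=0$ and $\dot c(0)\neq 0$. For $0<s<s'\to 0$ one has $c(s')=\tfrac{s'}{s}c(s)+o(s'-s)$, so that
$$
\norm{c(s')}\geq\norm{c(s)}+(s'-s)\bigl(\norm{\dot c(0)}-o(1)\bigr)>\norm{c(s)}.
$$
The same applies to negative parameters. Thus every small ball about $c(0)$ meets a short piece of the curve in a single arc. Below we take $\eps>0$ small and $A_0:=(\alpha^\ast-\eps,\alpha^\ast+\eps)$, and let $S$ be the parameter interval of the arc in the ball $B_\eps(\phi^\ast)\tm A_0$.
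\end{remark}

\subsection{Fold bifurcation}
\begin{theorem}[fold bifurcation]\label{thmfold}
Suppose $(B_1$--$B_2)$ and $g_{01}\neq 0$. Then there are $\eps>0$ and open intervals $A_0\ni\alpha^\ast$, $S\ni 0$ such that $\Sigma\cap(B_\eps(\phi^\ast)\tm A_0)$ is the image $\Gamma_0$ of a $C^m$-curve $(\gamma_0,\alpha_0):S\to X\tm\R$ with
$$
\gamma_0(0)=\phi^\ast,\quad\alpha_0(0)=\alpha^\ast,\quad\dot\gamma_0(0)=\xi^\ast,\quad\dot\alpha_0(0)=0,\quad\ddot\alpha_0(0)=-\frac{g_{20}}{g_{01}}.
$$
If also $g_{20}\neq 0$, then $\phi^\ast$ bifurcates at $\alpha^\ast$. For $\alpha\in A_0$, the number of $\theta$-periodic solutions of \eqref{deq} in $B_\eps(\phi^\ast)$ is then as follows:
\begin{itemize}
\item[(a)] \emph{Subcritical case} $g_{20}/g_{01}>0$: two for $\alpha<\alpha^\ast$ and none for $\alpha>\alpha^\ast$.
\item[(b)] \emph{Supercritical case} $g_{20}/g_{01}<0$: none for $\alpha<\alpha^\ast$ and two for $\alpha>\alpha^\ast$.
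\end{itemize}
\end{theorem}
\begin{proof}
Since $\pa_\alpha b(0,\alpha^\ast)=g_{01}\neq 0$, the zeros of $b$ near $(0,\alpha^\ast)$ form a $C^m$-graph $\alpha=\alpha_0(s)$. Put $\gamma_0(s):=\chi(s,\alpha_0(s))$. Differentiating $b(s,\alpha_0(s))\equiv 0$ twice and using Prop.~\ref{red}(b) gives the stated derivatives. Prop.~\ref{red}(a) and Rem.~\ref{remball} give the description of $\Sigma$.

If $g_{20}\neq 0$, then $\alpha_0$ has a strict extremum at $0$ and, for small $\eps$, is strictly monotone on either side of it. After shrinking $A_0$ and $S$, it takes each value of $A_0$ on one side of $\alpha^\ast$ exactly twice and omits the other side. Distinct $s$ give distinct solutions by \eqref{forced}.
\end{proof}

\subsection{Crossing curve bifurcation}
Here a third \textbf{bifurcation condition} is needed:
\begin{itemize}
\item[$(B_3)$] $D_2\sF_t(\phi_t^\ast,\alpha^\ast)=0$ for all $t$, that is, $E_{01}=0$.
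\end{itemize}

\begin{theorem}[crossing curve bifurcation]\label{thmcross}
Suppose $(B_1$--$B_3)$, $g_{11}\neq 0$ and $g_{02}=0$. Then $\phi^\ast$ bifurcates at $\alpha^\ast$. There are $\eps>0$ and open intervals $A_0\ni\alpha^\ast$, $S\ni 0$ such that
$$
\Sigma\cap(B_\eps(\phi^\ast)\tm A_0)=\Gamma_1\cup\Gamma_2,\qquad\Gamma_1\cap\Gamma_2=\set{(\phi^\ast,\alpha^\ast)},
$$
where
\begin{itemize}
\item[(a)] $\Gamma_1=\set{(\phi_1(\alpha),\alpha):\alpha\in A_0}$ for a $C^{m-1}$-function $\phi_1$ with $\phi_1(\alpha^\ast)=\phi^\ast$ and $\dot\phi_1(\alpha^\ast)=0$,
\item[(b)] $\Gamma_2$ is the image of a $C^{m-1}$-curve $(\gamma_2,\alpha_2):S\to X\tm\R$ with
$$
\gamma_2(s)=\phi^\ast+s\xi^\ast+o(s),\qquad\alpha_2(s)=\alpha^\ast-\frac{g_{20}}{2g_{11}}s+o(s).
$$
\end{itemize}
\end{theorem}
\begin{proof}
Put $\kappa:=-g_{20}/(2g_{11})$ and use the coordinates $x:=\alpha-\alpha^\ast-\kappa s$, $y:=s$. As $g_{01}=g_{02}=0$, Prop.~\ref{red}(b,c) and Taylor's formula give
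$$
b/g_{11}=xy+o(x^2+y^2).
$$
By Lemma~\ref{saddle}, the zeros of $b$ near $(0,\alpha^\ast)$ form two $C^{m-1}$-graphs $s=h_1(x)$ and $x=h_2(s)$ with $h_i(0)=\dot h_i(0)=0$.

On the first graph, $\alpha=\alpha^\ast+x+\kappa h_1(x)$ has derivative $1$ at $x=0$. So this graph can be written as $s=s_1(\alpha)$ with $s_1\in C^{m-1}$ and $s_1(\alpha^\ast)=\dot s_1(\alpha^\ast)=0$. The second graph is $\alpha=\alpha_2(s):=\alpha^\ast+\kappa s+h_2(s)$. Define
$$
\phi_1(\alpha):=\chi(s_1(\alpha),\alpha),\qquad\gamma_2(s):=\chi(s,\alpha_2(s)).
$$
From $\pa_s\chi=\xi^\ast$ and $\pa_\alpha\chi=0$ at $(0,\alpha^\ast)$ we get $\dot\phi_1(\alpha^\ast)=0$ and $\dot\gamma_2(0)=\xi^\ast$. Choose $\eps,A_0,S$ as in Rem.~\ref{remball}; then $\phi_1(A_0)\subseteq B_\eps(\phi^\ast)$ because $\dot\phi_1(\alpha^\ast)=0$. Prop.~\ref{red}(a) gives the description of $\Sigma$. Finally, $\gamma_2(s)-\phi_1(\alpha_2(s))=s\xi^\ast+o(s)$ is nonzero for small $s\neq 0$. Hence the branches meet only at $(\phi^\ast,\alpha^\ast)$, and $\phi^\ast$ bifurcates.
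\end{proof}

Both theorems are now established. The rest of this section recovers the supplements given in \cite[Sects.~4.1--4.2]{AP}. In the next two results the assumptions of Thm.~\ref{thmcross} hold, and neighborhoods are shrunk when necessary.

\begin{corollary}[transcritical bifurcation]\label{cortrans}
If $g_{20}\neq 0$, then $\Gamma_2$ is the graph of a $C^{m-1}$-function $\phi_2$ on $A_0$ with $\phi_2(\alpha^\ast)=\phi^\ast$ and $\dot\phi_2(\alpha^\ast)=-2\frac{g_{11}}{g_{20}}\xi^\ast$.
\end{corollary}
\begin{proof}
Since $\dot\alpha_2(0)=\kappa\neq 0$, we can take $\phi_2:=\gamma_2\circ\alpha_2^{-1}$.
\end{proof}

\begin{corollary}[pitchfork bifurcation]\label{corpitch}
Let $m\geq 3$ and $g_{20}=0$. Then
$$
L\bar\psi+E_{20}(\xi^\ast)^2=0,\qquad\iprod{\zeta,\bar\psi}_\theta=0
$$
has a unique solution $\bar\psi\in X$. With $\bar g:=g_{30}+3z'(E_{20}\xi^\ast\bar\psi)$ one has
$$
\dot\alpha_2(0)=0,\qquad\ddot\alpha_2(0)=-\frac{\bar g}{3g_{11}},\qquad\ddot\gamma_2(0)=\bar\psi.
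$$
If $\bar g\neq 0$, then for $\alpha\in A_0$ there are exactly two $\theta$-periodic solutions in $B_\eps(\phi^\ast)$ besides $\phi_1(\alpha)$ when $(\alpha-\alpha^\ast)\bar g/g_{11}<0$, and none otherwise.
\end{corollary}
In \cite{AP}, $\bar\psi$ is normalized by $z'(\bar\psi)=0$. This determines $\bar\psi$ precisely when $z'(\xi^\ast)\neq 0$, and it corresponds to the choice $\zeta=\eta^\ast/z'(\xi^\ast)$.
\begin{proof}
By \eqref{forced} and \eqref{diff}, $\bar\psi:=\pa_s^2\chi(0,\alpha^\ast)$ is a solution, and it is unique by \eqref{rule}. A third differentiation of \eqref{forced} with respect to $s$ gives $\pa_s^3b(0,\alpha^\ast)=\bar g$. Since $\kappa=0$, we can write $\alpha_2(s)=\alpha^\ast+cs^2+o(s^2)$. Then
$$
0=b(s,\alpha_2(s))=\bigl(g_{11}c+\tfrac16\bar g\bigr)s^3+o(s^3)
$$
determines $\ddot\alpha_2(0)=2c$. Moreover, $\ddot\gamma_2(0)=\bar\psi$ because $\dot\alpha_2(0)=0$ and $\pa_\alpha\chi(0,\alpha^\ast)=0$. The solutions are counted as in Thm.~\ref{thmfold}.
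\end{proof}

\subsection{Exchange of stability}
The \emph{Morse index} of a periodic solution is the total algebraic multiplicity of its Floquet multipliers (the eigenvalues of its period operator) outside the closed unit disk. The solution is \emph{hyperbolic} if no multiplier lies on the unit circle.

All $g_{ij}$ change sign with $\eta^\ast$, so stability statements require a normalization. We use $z'(\xi^\ast)=\theta\iprod{\eta_0^\ast,\xi_0^\ast}>0$, in accordance with the condition $z'(\xi^\ast)=1$ in \cite[Lemma~A.1]{AP}.

\begin{prop}[stability along the branches]\label{stab}
Suppose $\iprod{\eta_0^\ast,\xi_0^\ast}>0$ and that $1$ is the only multiplier of $\phi^\ast$ on the unit circle. Let $n$ be the Morse index of $\phi^\ast$. Then a solution $\chi(s,\alpha)$ near $\phi^\ast$ is hyperbolic with index $n+1$ if $\pa_sb(s,\alpha)>0$, and hyperbolic with index $n$ if $\pa_sb(s,\alpha)<0$. Moreover, $\pa_sb$ has the sign of
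\begin{itemize}
\item[(a)] $g_{20}s$ on $\Gamma_0$, provided $g_{20}\neq 0$,
\item[(b)] $g_{11}(\alpha-\alpha^\ast)$ on $\Gamma_1$,
\item[(c)] $-g_{11}(\alpha-\alpha^\ast)$ on $\Gamma_2$, in Cor.~\ref{cortrans} and in Cor.~\ref{corpitch} with $\bar g\neq 0$.
\end{itemize}
\end{prop}
For $n=0$, the principle of linearized stability \cite[Chap.~I]{Io} turns the indices $0$ and $1$ into exponential stability and instability, respectively.
\begin{proof}
Let $\Phi(t,\tau)$ be the product of the operators $D_1\sF_j(\chi(s,\alpha)_j,\alpha)$ for $\tau\leq j<t$, later times standing to the left. It depends continuously on $(s,\alpha)$. Since $\eta_0^\ast$ annihilates $R(\Xi-I)$ but not $\xi_0^\ast$, the eigenvalue $1$ of $\Xi$ is algebraically simple.

Separated parts of the spectrum and their spectral projections vary continuously with the operator \cite[Sects.~IV.3.4--5]{Ka}. Thus $1$ continues to a simple, and hence real, eigenvalue $\nu$ of $\Phi(\theta,0)$ with a continuous spectral projection $\Pi$. The other multipliers stay off the unit circle and contribute $n$ to the index.

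By \eqref{forced}, $v:=\pa_s\chi(s,\alpha)$ satisfies $v_{t+1}=\Phi(t+1,t)v_t-(\pa_sb)e_{t+1}$. Iterate this over one period and apply $\ell:=\iprod{\eta_0^\ast,\Pi\,\cdot\,}$ to obtain
$$
(\nu-1)\,\ell(v_0)=\pa_sb\cdot\ell\Bigl(\sum_{t=1}^{\theta}\Phi(\theta,t)e_t\Bigr).
$$
At $(0,\alpha^\ast)$ we have $R(I-\Pi)\subseteq R(\Xi-I)$, so $\ell=\iprod{\eta_0^\ast,\cdot}$. There the two values of $\ell$ are $\iprod{\eta_0^\ast,\xi_0^\ast}>0$ and $z'(e)=1$. Consequently $\nu-1$ and $\pa_sb$ have the same sign nearby.

Claims (a) and (b) follow from the first-order expansion of $\pa_sb$ and Prop.~\ref{red}. On $\Gamma_2$, differentiating $b(s,\alpha_2(s))\equiv 0$ gives $\pa_sb=-(g_{11}s+o(s))\dot\alpha_2(s)$. In both cases of (c), $s\dot\alpha_2(s)$ has the sign of $\alpha_2(s)-\alpha^\ast$.
\end{proof}

\section{Concluding remarks}
The form \eqref{rhs} entered only through Lemma~\ref{lemF}. The proofs therefore apply on every Banach space with a continuous inner product for which the conclusions of that lemma hold.

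Furthermore, $(B_3)$ and $g_{02}=0$ merely fix the tangents of the two branches. Whenever $g_{01}=0$ and the Hessian of $b$ at $(0,\alpha^\ast)$ is indefinite, a linear change of variables leads to Lemma~\ref{saddle}. One again obtains two $C^{m-1}$-branches, as in \cite{LSW}.

\appendix
\section{Zeros near a planar saddle}\label{appA}
The following statement is the indefinite case of \cite[Lemma~2.5]{LSW}, in adapted coordinates. We prove it by calculus alone.

\begin{lemma}\label{saddle}
Let $b$ be a real $C^m$-function near $0\in\R^2$, $m\geq 2$, with $b(x,y)=xy+o(x^2+y^2)$. Then for some $\delta>0$ the zeros of $b$ in $(-\delta,\delta)^2$ form two graphs $y=h_1(x)$ and $x=h_2(y)$, where $h_i\in C^{m-1}(-\delta,\delta)$ and $h_i(0)=\dot h_i(0)=0$.
\end{lemma}
\begin{proof}
The sectors $\abs{y}\leq\abs{x}$ and $\abs{x}\leq\abs{y}$ cover the plane. By symmetry it suffices to treat the first one, whose points are $(x,xw)$ with $\abs{w}\leq 1$. Taylor's formula gives
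$$
b(x,xw)=x^2B(x,w),\qquad\nabla b(x,xw)=x\,\bigl(P(x,w),Q(x,w)\bigr)
$$
with the $C^{m-2}$-functions
$$
B:=\int_0^1(1-\tau)D^2b(\tau x,\tau xw)(1,w)^2\d\tau,\qquad
(P,Q):=\int_0^1D^2b(\tau x,\tau xw)(1,w)\d\tau.
$$
They satisfy $B(0,w)=P(0,w)=w$, $Q(0,w)=1$ and $\pa_wB=Q$.

Choose $\delta$ so that $Q(x,\cdot)>0$ on $[-1,1]$ and $B(x,-1)<0<B(x,1)$ whenever $\abs{x}<\delta$. Then $B(x,\cdot)$ has exactly one zero $w(x)$ in $[-1,1]$, and $w(0)=0$. So the zeros of $b$ in the sector form the graph of $h_1(x):=xw(x)$.

The function $w$ is bounded and has a closed graph, so it is continuous. For $m\geq 3$ it is of class $C^{m-2}$ by the implicit function theorem applied to $B$. At points $x\neq 0$, the same theorem applied to $b$ yields
\begin{equation}\label{slope}
\dot h_1(x)=-\frac{\pa_xb(x,h_1(x))}{\pa_yb(x,h_1(x))}=-\frac{P(x,w(x))}{Q(x,w(x))}.
\end{equation}
At $x=0$ we have $\dot h_1(0)=w(0)=0=P(0,0)$, so the outer terms of \eqref{slope} agree there as well. The last term is of class $C^{m-2}$ on $(-\delta,\delta)$, and therefore $h_1\in C^{m-1}$.
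\end{proof}

The example $b(x,y)=x(y-x^{m-1}\abs{x})$ shows that the class $C^{m-1}$ cannot be improved.

\end{document}
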